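# Wakimoto modules and restriction to the loop subalgebra for the Lie algebra of vector fields on a torus.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which simple bounded modules for the Lie algebra of vector fields on an $(N+1)$-dimensional torus stay irreducible over the loop algebra of $sl_{N+1}$. The criterion is necessary and sufficient, for every $N$ and all values of the parameters. It extends a theorem of Billig, Molev and Zhang, which treats $N=1$ and irrational weights. For $N\ge 2$ irreducibility persists at certain integral weights, including those of the chiral de Rham complex. For $N=1$ it never does, and for generic support we obtain an explicit infinite decomposition instead.

**Mathematics Subject Classification:** 17B66, 17B67, 17B69.

**Key words:** Lie algebra of vector fields, Wakimoto modules, twisted localization, Kazhdan–Lusztig basis.

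## 0. Introduction.

The simple weight modules with finite-dimensional weight spaces for the Lie algebra
$$\mathcal D=\operatorname{Der}\mathbb C[t_0^{\pm1},t_1^{\pm1},\dots,t_N^{\pm1}]$$
fall into two families [BF2]. The first consists of subquotients of tensor modules. The second consists, up to automorphisms of the torus, of the bounded modules, whose construction goes back to [BB]. A bounded module is defined as the simple quotient of a very large induced module, and one would like to recognize it within a more familiar theory. Affine Lie algebras are a natural place to look, since the projective vector fields in $t_1,\dots,t_N$ give a loop subalgebra
$$\mathcal L=\mathbb C[t_0^{\pm1}]\otimes sl_{N+1}\subset\mathcal D .$$

A bounded module depends on a highest weight $\lambda$ of $gl_N$, a scalar $\beta$ and a vector $\gamma\in\mathbb C^N$. For $N=1$ put $\lambda=-\alpha$. Billig, Molev and Zhang [BMZ, Theorem 1.2] proved that if $\alpha\notin\mathbb Q$ and $\beta=-\alpha(\alpha+1)/2$, then the restriction to $\mathcal L$ is a generalized Verma module. It is irreducible as soon as its top is irreducible over $sl_2$.

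Billig and Futorny [BF1] later gave free field realizations of the bounded modules for all $N$. They related these to generalized Wakimoto modules, and proved that they are simple over $\mathcal D$ unless they occur in the chiral de Rham complex of [MSV]. For $N=1$ their character formula, combined with the appendix of [BMZ], already allows one to replace $\alpha\notin\mathbb Q$ by $2\alpha\notin\mathbb Z$. We are not aware of an earlier criterion for irreducibility over $\mathcal L$ when $N\geq2$.

The main result of this paper, Theorem 1.2, gives such a criterion with no restriction on $N$ or on the parameters. A non-trivial simple bounded module is irreducible over $\mathcal L$ exactly when $\beta$ equals a certain quadratic function of $\lambda$, the vector $\gamma$ avoids $N+1$ explicit families of hyperplanes, and
$$(N+1)\lambda_1\notin\mathbb Z,\qquad\text{or}\qquad N\ge2\ \text{ and }\ \lambda_1-\lambda_N\le1. \tag{0.1}$$
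The second alternative has no counterpart on the 2-dimensional torus. It says that no arithmetic condition on $\lambda$ is needed when the top consists of differential forms twisted by densities.

We also extend the isomorphism of [BMZ] to all $N$, for every $\gamma$ (Theorem 1.3). For $N=1$ and $2\alpha\in\mathbb Z$ we find the decomposition that replaces it (Theorem 1.4).

The proof does not use differential equations. A change of free fields presents our modules as twisted localizations, in the sense of Mathieu [M], of generalized Wakimoto modules [FF], [F2] in the category $\mathcal O$. Localization kills the composition factors that are locally finite over $sl_{N+1}$ and keeps the others simple. So we must count the factors that survive, and there are three cases.

When $(N+1)\lambda_1\notin\mathbb Z$, we use the standard analysis of singular vectors in Wakimoto modules (cf. [F2]).

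In the second case of (0.1), we interpret the multiplicities as matrix coefficients of the Kazhdan–Lusztig basis in a signed permutation representation. Only elements with a unique reduced expression, and the identity, contribute. The former make up Lusztig's subregular cell [Lu], which was used for character formulas in [BKK]. A related computation, that of the global sections of the chiral de Rham complex of $\mathbb P^N$, was made in [MS].

For $N\geq2$ and the remaining weights we must produce a second surviving factor. Our tool is a sum formula in the spirit of Jantzen [J], for Wakimoto modules built from a *simple* module over the affine Levi subalgebra. Its starting point is Frenkel's splitting of the Shapovalov determinant [F1].

We do not describe the composition factors when $\gamma$ lies on one of the excluded hyperplanes.

## 1. Bounded modules and the loop subalgebra.

Fix $N\ge1$ and put $n=N+1$, $\partial_i=\partial/\partial t_i$, $d_i=t_i\partial_i$. For $m\in\mathbb Z^N$ write $t^m=t_1^{m_1}\cdots t_N^{m_N}$. The vector fields
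$$e_{ij}=t_i\partial_j,\quad e_{nj}=\partial_j,\quad e_{in}=-t_i\sum_{p=1}^Nd_p,\quad e_{nn}=-\sum_{p=1}^Nd_p\qquad(1\le i,j\le N)$$
commute as matrix units and span $\mathfrak g\cong sl_n$. In homogeneous coordinates, $t_i=y_i/y_n$, they are $y_i\,\partial/\partial y_j$. We have
$$\mathcal L=\mathbb C[t_0^{\pm1}]\otimes\mathfrak g\ \subset\ \mathcal H=\mathbb C[t_0^{\pm1}]\otimes\operatorname{Der}\mathbb C[t_1^{\pm1},\dots,t_N^{\pm1}]\ \subset\ \mathcal D .$$
Each of these three algebras $\mathcal S$ splits as $\mathcal S_-\oplus\mathcal S_0\oplus\mathcal S_+$ by the degree in $t_0$.

Let $W$ be the finite-dimensional simple $gl_N$-module with highest weight $\lambda\in\mathbb C^N$, where $\lambda_i-\lambda_{i+1}\in\mathbb Z_{\ge0}$. For $\beta\in\mathbb C$ and $\gamma\in\mathbb C^N$, the algebra $\mathcal D_0$ acts on $T=T(\lambda,\beta,\gamma)=q^\gamma\mathbb C[q_1^{\pm1},\dots,q_N^{\pm1}]\otimes W$ by
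$$(t^md_i)(q^\nu\otimes w)=q^{\nu+m}\otimes\Big(\nu_i+\sum_pm_pE^{pi}\Big)w,\qquad (t^md_0)(q^\nu\otimes w)=\beta\,q^{\nu+m}\otimes w .$$
This module is simple unless $\beta=0$ and $T$ is a module of differential forms. In that case its simple subquotients are modules of exact forms or trivial modules [E]. In every case, an infinite-dimensional simple subquotient of $T$ has all non-zero elements of $\gamma+\mathbb Z^N$ among its weights.

For an $\mathcal S_0$-module $X$, let $M_{\mathcal S}(X)=U(\mathcal S_-)\otimes X$ be the generalized Verma module with top $X$. It is graded by *depth*, which is minus the degree in $t_0$. Let $L_{\mathcal S}(X)$ be its quotient by the largest graded submodule meeting $X$ trivially. The simple bounded modules are the $L_{\mathcal D}(X)$, where $X$ is a simple subquotient of some $T$.

Put $|\lambda|=\sum\lambda_i$, $\gamma_n=-\gamma_1-\dots-\gamma_N$, and
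$$\Delta(\lambda)=\frac1{2n}\Big(|\lambda|^2+\sum_{i=1}^N\lambda_i(\lambda_i-2i)\Big).$$
We call $\lambda$ *integral* if $n\lambda_1\in\mathbb Z$; this will mean integrality for $sl_n$. We call $\lambda$ *minuscule* if $\lambda_1-\lambda_N\le1$. We call $\gamma$ *generic* if $\gamma_i-\lambda_1\notin\mathbb Z$ for $i=1,\dots,n$.

We now recall the free field realization. Let $L_{gl}(\lambda)$ be the simple module with top $W$ for $\widehat{gl}_N$ at level 1 with respect to the trace form. Let $u^i(z),v^i(z)$, $1\le i\le N$, be the Heisenberg fields of a hyperbolic lattice, and let $Y(q^m,z)$ be the vertex operator of $\sum m_iu^i$. Thus the fields $u^i(z)$ and $Y(q^m,z)$ all commute, and
$$v^i(z)u^j(w)\sim\frac{\delta_{ij}}{(z-w)^2},\quad v^i(z)Y(q^m,w)\sim\frac{m_iY(q^m,w)}{z-w},\quad \partial_zY(q^m,z)=\sum_im_iu^i(z)Y(q^m,z). \tag{1.1}$$
These fields act on
$$\mathcal F=\mathcal F(\lambda,\gamma)=q^\gamma\mathbb C[q_1^{\pm1},\dots,q_N^{\pm1}]\otimes\mathbb C[u^i_{-j},v^i_{-j}\mid j\ge1]\otimes L_{gl}(\lambda).$$
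Let $L_{Vir}(h)$ be the simple Virasoro module of central charge $0$ and highest weight $h$. It is one-dimensional for $h=0$ and infinite-dimensional otherwise.

**Theorem 1.1.** ([B], [BF1, Sections 6 and 8–10])

*(a) The space $\mathcal F\otimes L_{Vir}(h)$ is a $\mathcal D$-module with top $T(\lambda,-h-\Delta(\lambda),\gamma)$. The subalgebra $\mathcal H$ acts on the first factor by*
$$\sum_j(t_0^jt^md_i)z^{-j-1}=\ :\!v^i(z)Y(q^m,z)\!:+\sum_pm_pE^{pi}(z)Y(q^m,z). \tag{1.2}$$

*(b) This $\mathcal D$-module is simple, unless $h=0$ and $\lambda\in\mathbb Z^N$ is minuscule.*

*(c) The modules $\mathcal F(\lambda,\gamma)$ with minuscule $\lambda\in\mathbb Z^N$, indexed by $|\lambda|\in\mathbb Z$, are reducible. They form the chiral de Rham complex, whose differential $\mathbf d$ is a $\mathcal D$-homomorphism raising $|\lambda|$ by one. The complex is exact for $\gamma\notin\mathbb Z^N$.*

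*(d) The graded dual of $\mathcal F(\lambda,\gamma)$, twisted by $t_0\mapsto t_0^{-1}$, is $\mathcal F(\lambda^*,-\gamma)$, where $\lambda^*_i=1-\lambda_{n-i}$.*

Exactness in (c) reflects Cartan's formula, by which $d_1,\dots,d_N$ are homotopic to zero.

**Question.** *Which simple bounded modules are irreducible over $\mathcal L$?*

The answer is our main theorem.

**Theorem 1.2.** *Let $X$ be an infinite-dimensional simple subquotient of $T(\lambda,\beta,\gamma)$. Then $L_{\mathcal D}(X)$ is irreducible over $\mathcal L$ if and only if the following three conditions hold:*

*(a) $\beta=-\Delta(\lambda)$;*

*(b) $\gamma$ is generic;*

*(c) $\lambda$ is not integral, or $N\ge2$ and $\lambda$ is minuscule.*

For non-integral $\lambda$ there is a statement valid for all $\gamma$. It contains [BMZ, Theorem 1.2], since $\Delta(-\alpha)=\alpha(\alpha+1)/2$ for $N=1$.

**Theorem 1.3.** *Let $\lambda$ be non-integral, let $\gamma$ be arbitrary, and let $T=T(\lambda,-\Delta(\lambda),\gamma)$. Then*
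$$L_{\mathcal D}(T)\cong L_{\mathcal H}(T)\cong L_{\mathcal L}(T).$$
*For $N=1$ this module is $M_{\mathcal L}(T)$.*

For $N=1$ write $T_\alpha=T(-\alpha,-\alpha(\alpha+1)/2,\gamma)$.

**Theorem 1.4.** *Let $N=1$, $2\alpha\in\mathbb Z$, $\gamma-\alpha\notin\mathbb Z$, and $\alpha_+=\max(\alpha,-1-\alpha)$. Then $L_{\mathcal D}(T_\alpha)$ is a direct sum of pairwise non-isomorphic simple $\mathcal L$-modules:*
$$L_{\mathcal D}(T_\alpha)\cong\bigoplus_{j=0}^\infty L_{\mathcal L}(T_{\alpha_++2j}).$$

## 2. Wakimoto modules and twisted localization.

The fields in (1.2) are adapted to the torus. To study $\mathcal L$ we pass to fields adapted to the affine space:
$$a_i(z)=\sum_ja_{i,j}z^{-j}=Y(q_i,z),\qquad b_i(z)=\sum_jb_{i,j}z^{-j-1}=\sum_j(t_0^j\partial_i)z^{-j-1},$$
$$J^{pi}(z)=\big(E^{pi}(z)+\delta_{pi}u^i(z)\big)Y(q_pq_i^{-1},z).$$

**Lemma 2.1.** *The only non-zero brackets among the modes of $a_i(z)$, $b_i(z)$ are $[b_{i,j},a_{i,-j}]=1$. The fields $J^{pi}(z)$ commute with them and satisfy the relations of $\widehat{gl}_N$ at level 1. For a Laurent polynomial $f(t_1,\dots,t_N)$,*
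$$\sum_j(t_0^jf\partial_i)z^{-j-1}=\ :\!b_i(z)f(a(z))\!:+\sum_p(\partial_pf)(a(z))\,J^{pi}(z). \tag{2.1}$$

**Proof.** The $b_i$ commute because the $\partial_i$ do. By (1.2), $b_i=\ :\!(v^i-E^{ii})Y(q_i^{-1})\!:$, and the remaining brackets follow from (1.1). In the bracket of $b_i$ with $J^{pl}$, the contributions of $v^i$ and $E^{ii}$ cancel.

Quasi-associativity of the normally ordered product gives
$$:\!b_i\,Y(q^m)\!:\ =\ :\!(v^i-E^{ii}-m_iu^i)\,Y(q^mq_i^{-1})\!:.$$
Subtract this from the field (1.2) of $t^m\partial_i=t^mt_i^{-1}d_i$. What remains is $\sum_pm_p(E^{pi}+\delta_{pi}u^i)Y(q^mq_i^{-1})$, which is the last term of (2.1) for $f=t^m$. ∎

For a weight vector $w\in W$, identify $q^\nu\otimes w$ with $t^{\nu-\operatorname{wt}w}\otimes w$. Then
$$T=\mathcal R\otimes W,\qquad \mathcal R=t^{\gamma-\lambda}\mathbb C[t_1^{\pm1},\dots,t_N^{\pm1}], \tag{2.2}$$
and $a_{i,0}$, $b_{i,0}$, $J^{pi}_0$ act on $T$ as $t_i\otimes1$, $\partial_i\otimes1$, $1\otimes E^{pi}$.

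**Lemma 2.2.** *For generic $\gamma$ there is an isomorphism of modules over the fields $a,b,J$,*
$$\mathcal F\cong\mathbb C[a_{i,-j},b_{i,-j}\mid j\ge1]\otimes\mathcal R\otimes L_{gl}(\lambda).$$

**Proof.** The non-zero modes of $a,b$ form a Heisenberg algebra. Hence $\mathcal F=\mathbb C[a_{i,-j},b_{i,-j}]\otimes\Omega$, where $\Omega\supset T$ is the vacuum space. The definition of $\mathcal F$ also involves $2N$ oscillators of each positive depth. By induction on $s$, every weight space of $\Omega$ in depth $s$ therefore has dimension $\dim L_{gl}(\lambda)_s$.

The space $\mathcal R$ is a simple module over the Weyl algebra. So the modes of $J$ generate from $T$ a subspace $\mathcal R\otimes E\subset\Omega$, where $E$ is a highest weight module with top $W$. Since $E$ maps onto $L_{gl}(\lambda)$, the dimension count gives $E=L_{gl}(\lambda)$ and $\Omega=\mathcal R\otimes E$. ∎

For any $\widehat{gl}_N$-module $E$ of level 1 in the category $\mathcal O$, put
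$$\mathcal W(E)=\mathbb C[b_{i,-j},\,a_{i,-j-1}\mid j\ge0]\otimes E .$$
Here the remaining modes of $a,b$ act as partial derivatives, and $J$ acts on $E$. By Wick's theorem, (2.1) makes $\mathcal W(E)$ a module over
$$\mathcal P=\mathbb C[t_0^{\pm1}]\otimes\operatorname{Der}\mathbb C[t_1,\dots,t_N]\supset\mathcal L .$$
Over $\mathcal L$ it is a generalized Wakimoto module of level $0$. The functor $\mathcal W$ is exact.

The construction deforms to any level $\ell$ of $\widehat{sl}_n$ (see [F2, Section 6]). One takes for $J$ the invariant form $(\ell+1)\operatorname{tr}(xy)-\frac\ell n\operatorname{tr}x\operatorname{tr}y$ and adds $\ell\,\partial_za_i(z)$ to the field of $e_{in}$. The level is $0$ unless we say otherwise.

We use the standard triangular decomposition $\widehat{\mathfrak n}_-\oplus\widehat{\mathfrak h}\oplus\widehat{\mathfrak n}_+$ of $\widehat{sl}_n$, with simple roots $\alpha_p$, $p\in\mathbb Z/n$. A weight on which $e_{ii}$ takes the value $\omega_i$ is labelled by the sequence $\xi:\mathbb Z\to\mathbb C$ with
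$$\xi_i=i-\omega_i\quad(1\le i\le n),\qquad \xi_{p+n}=\xi_p+n+\ell .$$
Let $M(\xi)$ and $L(\xi)$ be the Verma module and its simple quotient. In character identities each is placed at the depth given by its Sugawara eigenvalue. Inequalities between entries of labels always refer to integer differences. We call $\xi$ *increasing* if $\xi_1<\dots<\xi_n$.

The positive real roots are $\alpha_p+\dots+\alpha_{p'-1}$, where $p<p'$ and $p\not\equiv p'\bmod n$. The corresponding shifted reflection sends $\xi$ to $\xi(p\,p')$, the composition of $\xi$ with the $n$-periodic transposition. Call this reflection *admissible* if $\xi_p<\xi_{p'}$. In that case $M(\xi(p\,p'))\subset M(\xi)$. At a non-critical level, the label of every composition factor of $M(\xi)$ is reached from $\xi$ by admissible reflections [KK].

If $E$ has highest weight $\lambda$, then the highest weight of $\mathcal W(E)$ has the label
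$$(\xi_1,\dots,\xi_n)=(2-\lambda_1,\ 3-\lambda_2,\ \dots,\ n-\lambda_N,\ 1+|\lambda|). \tag{2.3}$$
Note that $\xi_n-\xi_1\in\mathbb Z$ exactly when $\lambda$ is integral. We also use (2.3), for arbitrary $\lambda\in\mathbb C^N$, to label the Verma modules $M_{gl}(\xi)$ and the simple modules $L_{gl}(\xi)$ of $\widehat{gl}_N$. Counting roots gives
$$\operatorname{ch}\mathcal W(M_{gl}(\xi))=\operatorname{ch}M(\xi). \tag{2.4}$$
We abbreviate $\mathcal W(L_{gl}(\lambda))$ to $\mathcal W_\lambda$.

The elements $\partial_1,\dots,\partial_N$ commute and are locally ad-nilpotent in $\mathcal P$, so they may be inverted in $U(\mathcal P)$ and in $U(\mathcal L)$. For $\mu\in\mathbb C^N$ the formula
$$\Theta_\mu(x)=\sum_{m\in\mathbb Z^N_{\ge0}}\binom\mu m(\operatorname{ad}\partial)^m(x)\,\partial^{-m}$$
defines an automorphism of each localized algebra [M, Section 4]. Let $V^\mu$ be the localization of a module $V$, twisted by $\Theta_\mu$. This is an exact functor. We fix $\mu=\gamma-\lambda$.

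We need one more observation. The permutations of $y_1,\dots,y_n$ are automorphisms of the torus, and they preserve $\mathfrak g$. Formula (1.2) is covariant under $GL_N(\mathbb Z)$. Hence twisting $\mathcal F(\lambda,\gamma)$ by such a permutation simply permutes $\gamma_1,\dots,\gamma_n$.

**Proposition 2.3.** *Let $\gamma$ be generic.*

*(a) $\mathcal F\cong\mathcal W_\lambda^\mu$ as $\mathcal P$-modules.*

*(b) Every $\mathcal L$-submodule of $\mathcal F$ is $V^\mu$ for a graded $\mathcal L$-submodule $V\subset\mathcal W_\lambda$. The same holds for $\mathcal P$-submodules.*

*(c) Let $L(\eta)$ be a composition factor of $\mathcal W_\lambda$. Then $L(\eta)^\mu$ is zero if $\eta$ is increasing, and is simple otherwise.*

*Consequently,*
$$\operatorname{length}_{\mathcal L}\mathcal F=\sum_{\eta\ \text{not increasing}}[\mathcal W_\lambda:L(\eta)]. \tag{2.5}$$

**Proof.** (a) The formula for $\Theta_\mu$ also applies to the modes of $a,b,J$. It fixes all of them except for $a_{i,0}\mapsto a_{i,0}+\mu_ib_{i,0}^{-1}$. So the functor only replaces the factor $\mathbb C[b_{1,0},\dots,b_{N,0}]$ by a module over the Weyl algebra in which the operators $a_{i,0}b_{i,0}$ have simple joint spectrum $\mu+\mathbb Z^N$. As no $\mu_i$ is an integer, this module is $\mathcal R$. Now apply Lemma 2.2.

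(b) The Sugawara operator $L_0$ minus the depth commutes with $\mathcal L$. By (2.4) it takes the same value on all composition factors of $\mathcal W_\lambda$. Hence the depth components of $\mathcal W_\lambda$, and then of $\mathcal F$, are the generalized eigenspaces of $L_0$. Thus every $\mathcal L$-submodule $V'\subset\mathcal F$ is graded.

By Lemma 2.2, $e_{ni}=\partial_i$ is injective on $\mathcal F$. By the permutation symmetry, so is $e_{in}$. These two operators go in opposite directions between finite-dimensional weight spaces of $V'$, so $\partial_i$ is bijective on $V'$. We may therefore undo the twist and regard $V'$ as a submodule of the localization of $\mathcal W_\lambda$. Take $V=V'\cap\mathcal W_\lambda$.

(c) By (b) and exactness, $L(\eta)^\mu$ is zero or simple. The module $\mathcal W_\lambda$ is locally finite over $gl_N$. Hence $\eta_1<\dots<\eta_N$, and the $\partial_i$ are conjugate as operators on $L(\eta)$. They are thus either all injective or all locally nilpotent. Finally, $\partial_N=e_{nN}$ is locally nilpotent exactly when $\eta_N<\eta_n$.

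Each depth component of $\mathcal W_\lambda$ is a $\mathfrak g$-module of finite length. So for each $s$ there is a finite filtration of $\mathcal W_\lambda$ whose quotients are simple or vanish up to depth $s$. Localizing these filtrations gives (2.5). ∎

## 3. Non-integral weights.

The following lemma holds at every level.

**Lemma 3.1.** *Let $E$ be a subquotient of $M_{gl}(\xi)$ or of its contragredient.*

*(a) A singular vector in $\mathcal W(E)$ with label $\eta$ has $\eta_n\le\xi_n$. If $\eta_n=\xi_n$, then it equals $1\otimes e$ with $e$ singular in $E$.*

*(b) Every weight $\eta$ of $\mathcal W(E)/\widehat{\mathfrak n}_-\mathcal W(E)$ has $\eta_n\ge\xi_n$. The part with $\eta_n=\xi_n$ is a quotient of $E/(\widehat{\mathfrak n}_-\cap\widehat{gl}_N)E$.*

**Proof.** In a monomial of $\mathcal W(E)$, each factor $a$ raises $\eta_n$ by one and each factor $b$ lowers it by one.

A singular vector is killed by the $b_{i,j}$ with $j>0$, so it involves no $a$. The positive root vectors of $\widehat{gl}_N$ act on $1\otimes E$ through $E$. This gives (a).

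The $b_{i,-j}$ with $j\ge0$ lie in $\widehat{\mathfrak n}_-$, so the quotient in (b) is spanned by monomials involving no $b$. The negative root vectors of $\widehat{gl}_N$ act on $1\otimes E$ through $E$, up to monomials containing a factor $b$. This gives (b). ∎

**Proposition 3.2.** *Let $\xi_n-\xi_i\notin\mathbb Z$ for $1\le i\le N$, and let $E$ be as in Lemma 3.1.*

*(a) If $E$ is a highest weight module, then so is $\mathcal W(E)$.*

*(b) Every submodule of $\mathcal W(E)$ has the form $\mathcal W(E')$ with $E'\subset E$. In particular, $\mathcal W(L_{gl}(\xi))$ is simple.*

**Proof.** No admissible reflection moves the position $n$. By (2.4), all composition factors $L(\eta)$ of $\mathcal W(E)$ have $\eta_n=\xi_n$. The weights in both parts of Lemma 3.1 are highest weights of composition factors. So (a) follows from Lemma 3.1(b).

For (b), let $V$ be a submodule, and let $E'$ be the largest submodule with $\mathcal W(E')\subset V$. If $V\ne\mathcal W(E')$, then the image of $V$ in $\mathcal W(E/E')$ contains a singular vector. By Lemma 3.1(a) it is $1\otimes e$ with $e$ singular. By (a) it generates $\mathcal W(U(\widehat{gl}_N)e)$, which contradicts the choice of $E'$. ∎

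The proof works over any field containing $\mathbb C$.

**Proof of Theorem 1.3.** By Theorem 1.1, $L_{\mathcal D}(T)=\mathcal F$. For generic $\gamma$ this module is simple over $\mathcal L$, by Proposition 3.2 and (2.5). For arbitrary $\gamma$ and a depth $s>0$, consider the $\mathfrak g$-modules
$$S=\{x\in\mathcal F_s\mid\mathcal L_+x=0\},\qquad Q=\mathcal F_s/(\mathcal L_-\mathcal F)_s .$$
Both isomorphisms will follow once we show that $S=Q=0$.

By (1.2), the components of $S$ and $Q$ of weight $\nu\in\mathbb C^N$ are the kernel and the cokernel of matrices depending polynomially on $\nu$. They vanish for generic $\nu$. Hence the weights of $S$ and $Q$ lie in a proper algebraic subset of $\mathbb C^N$. An infinite-dimensional simple weight $\mathfrak g$-module with bounded multiplicities has Zariski dense support [M, Section 3]. So all simple subquotients of $S$ and $Q$ are finite-dimensional.

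Let $\chi$ be the central character of a finite-dimensional $\mathfrak g$-module. The $\mathfrak g$-module $(\mathcal W_\lambda)_s$ has finite length in $\mathcal O$, and its weights are not integral. It is therefore killed by a central element $z\in U(\mathfrak g)$ with $\chi(z)\ne0$. By Proposition 2.3, $z$ kills $\mathcal F_s$ for generic $\gamma$, and by polynomiality for all $\gamma$. Thus $\mathcal F_s$ has no finite-dimensional subquotients, and $S=Q=0$.

For $N=1$ the weight multiplicities of both $\mathcal F$ and $M_{\mathcal L}(T)$ have the generating function $\prod_{j\ge1}(1-x^j)^{-3}$. So the surjection $M_{\mathcal L}(T)\to\mathcal F$ is bijective. ∎

## 4. Minuscule weights and the Kazhdan–Lusztig basis.

Let $\widehat S_n$ be the affine Weyl group. We view it as the group of permutations of $\mathbb Z$ generated by the periodic transpositions $s_i=(i\ \,i{+}1)$, $i\in\mathbb Z/n$. Denote by $l$ its length function and by $P_{y,w}$ its Kazhdan–Lusztig polynomials. A label with integer differences has the form $\phi y$, where $\phi$ is non-decreasing on $\mathbb Z$ and $y\in\widehat S_n$.

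We use the theorem of Kashiwara and Tanisaki [KT] in the following form. If $w$ is the longest element giving the label $\phi w$, then for all $y$
$$[M(\phi y):L(\phi w)]=P_{y,w}(1). \tag{4.1}$$
We also use two properties of the elements $C_w=\sum_yP_{y,w}(1)\,y$ (see [KL1], [KL2]). If $sw<w$ for a simple reflection $s$, then $sC_w=C_w$, and
$$(1+s)C_{sw}=C_w+\text{a non-negative combination of elements }C_x. \tag{4.2}$$

In the rest of this section $N\ge2$, and $\lambda$ is integral and minuscule. The label (2.3) then satisfies $\xi_1<\dots<\xi_N<\xi_1+n$, and $L_{gl}(\lambda)$ is integrable over $\widehat{sl}_N$. Write $\xi=\phi y_0$ and $k=y_0(n)$. The permutation $y_0$ increases on $\mathbb Z\setminus n\mathbb Z$, so $l(y_0)=|k-n|$.

The Weyl group of $\widehat{sl}_N$ is the stabilizer of $n$ in $\widehat S_n$. The Weyl–Kac formula and (2.4) give
$$\operatorname{ch}\mathcal W_\lambda=\sum_{y(n)=k}(-1)^{l(y)+k-n}\operatorname{ch}M(\phi y).$$
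Hence, for $w$ as in (4.1),
$$[\mathcal W_\lambda:L(\phi w)]=m_k(w):=\sum_{y(n)=k}(-1)^{l(y)+k-n}P_{y,w}(1). \tag{4.3}$$

Suppose that $\lambda\in\mathbb Z^N$. The entries $\xi_1,\dots,\xi_N$ are distinct modulo $n$, and $\xi_1+\dots+\xi_n=1+\dots+n$. This forces $\xi_n$ into the remaining residue class. Then $\phi=\mathrm{id}$, and $k=1+|\lambda|$ may be any integer. We conclude that $m_k(w)\ge0$ for all $k$ and $w$.

For integers $j,i$ put $w_{j,i}=s_j\cdots s_i$, where the index moves monotonically from $j$ to $i$ in steps of one. Since $n\geq3$, no braid relation applies to this word. It is therefore the only reduced expression of $w_{j,i}$.

**Lemma 4.1.** *If $w\ne1$ and $m_k(w)\ne0$, then $m_k(w)=1$ and $w=w_{j,i}$, where $j\in\{k-1,k\}$ and $i\in\{n-1,n\}$.*

**Proof.** Let $\widehat S_n$ act on the real vector space with basis $f_j$, $j\in\mathbb Z$, by
$$yf_j=(-1)^{l(y)+y(j)-j}f_{y(j)} .$$
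Order the vectors coefficientwise. Then $C_wf_n=\sum_km_k(w)f_k\ge0$ for every $w$. Put $g_j=f_j+f_{j+1}$. We have
$$(1+s_n)f_n=g_n,\qquad(1+s_{n-1})f_n=g_{n-1},\qquad(1+s_{j\pm1})g_j=g_{j\pm1},$$
where the last equality uses $n\ge3$. All the other $1+s_i$ kill $f_n$, and $1+s_i$ kills $g_j$ if $i\not\equiv j,j\pm1$.

We prove by induction on $l(w)\geq1$ that $C_wf_n\ne0$ implies $w=w_{j,i}$, with $i\in\{n-1,n\}$ and $C_wf_n\le g_j$. This gives the lemma. The case of length one is clear.

Let $w=sw'$ with $w>w'\ne1$. By (4.2),
$$0\le C_wf_n\le(1+s)C_{w'}f_n .$$
Thus $C_{w'}f_n\ne0$, so $w'=w_{j',i}$ and $C_{w'}f_n\le g_{j'}$. The matrix of $1+s$ has non-negative entries, so $C_wf_n\le(1+s)g_{j'}$. As $s\ne s_{j'}$, we get $s=s_j$ with $j=j'\pm1$, and $C_wf_n\le g_j$.

It remains to exclude the case when the word turns back, $w=s_js_{j'}s_j\cdots$. In that case both $s_j$ and $s_{j'}$ shorten $w$ on the left, so both fix $C_wf_n$. But a non-zero vector fixed by $s_j$ is a combination of the $g_p$ with $p\equiv j$, so its lowest index is congruent to $j$. It cannot also be congruent to $j'$. ∎

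**Proposition 4.2.** *Let $N\ge2$, let $\lambda$ be integral and minuscule, and let $\gamma$ be generic. If $\lambda\in\mathbb Z^N$, then $\mathcal F$ has length at most $2$ over $\mathcal L$. Otherwise $\mathcal F$ is simple over $\mathcal L$.*

**Proof.** Let $L(\phi w)$ contribute to (2.5), with $w$ as in (4.1). Then $\phi w(p)\ge\phi w(p+1)$ for some $1\le p\le n-1$. This implies $ws_p<w$; in the case of equality we use the maximality of $w$. By Lemma 4.1, $w$ is $w_{k-1,n-1}$ or $w_{k,n-1}$, and the multiplicity is one. So the length is at most $2$.

If $\lambda\notin\mathbb Z^N$, then $\phi\ne\mathrm{id}$. The identity is the only label that is strictly increasing on $\mathbb Z$, so $\phi s_j=\phi$ for some $j$. Maximality of $w$ gives $s_jw<w$. Each of our two candidates is shortened on the left by just one simple reflection, namely $s_{k-1}$ or $s_k$. So at most one of them occurs. ∎

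## 5. A sum formula for Wakimoto modules.

Denote the contragredient duality in the category $\mathcal O$ by $\vee$, and put $\mathcal W'(E)=\mathcal W(E^\vee)^\vee$. We are going to compare $\mathcal W(E)$ with $\mathcal W'(E)$.

The reflections that move the position $n$ are of two kinds. Those of *type I* are $(p\ n)$ with $p<n$, and those of *type II* are $(n\ p)$ with $p>n$. Here and below $p\notin n\mathbb Z$. An admissible reflection of type I lowers $\xi_n$, and one of type II raises it.

For the next lemma, let $\xi$ and $\ell$ be variables. By [KK], the Shapovalov determinant on a weight space of $M(\xi)$ is, up to a constant, a product of a power of $\ell+n$ and of factors $\xi_{p'}-\xi_p-m$ with $m\ge1$. The exponent of such a factor is the dimension of the same weight space in the submodule $M(\xi(p\,p'))$ that appears when the factor vanishes. Matching highest weight vectors gives maps
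$$\varphi:M(\xi)\to\mathcal W(M_{gl}(\xi)),\qquad\varphi':M(\xi)\to\mathcal W'(M_{gl}(\xi)).$$

**Lemma 5.1.** *On each weight space, the polynomials $\det\varphi$ and $\det\varphi'$ divide the Shapovalov determinant. The factors of type I occur in $\det\varphi'$ with their full exponent and do not occur in $\det\varphi$. For type II the roles are reversed.*

**Proof.** The Shapovalov map is the composition
$$M(\xi)\xrightarrow{\ \varphi\ }\mathcal W(M_{gl}(\xi))\longrightarrow\mathcal W(M_{gl}(\xi)^\vee)\xrightarrow{\ \varphi'^\vee\ }M(\xi)^\vee .$$
Since $\ell$ varies, different factors define different hyperplanes. Take a point of a hyperplane of type I or II at which the level is non-critical and no other positive real root is integral. There $M_{gl}(\xi)$ is simple, so the middle map is bijective. Besides $L(\xi)$, the only composition factor of $M(\xi)$ is $L(\eta)$, where $\eta$ is the reflected label.

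In type I we have $\eta_n<\xi_n$, so $\varphi$ is surjective by Lemma 3.1(b). In type II we have $\eta_n>\xi_n$, so $\varphi'^\vee$ is injective by Lemma 3.1(a). The lemma follows. ∎

Now return to level $0$. Let $\lambda$ be integral, with label $\xi$, and put $k=\xi_n$. Write
$$\operatorname{ch}L_{gl}(\xi)=\sum_\zeta c(\zeta)\operatorname{ch}M_{gl}(\zeta).$$
All these $\zeta$ have $\zeta_n=k$. Define
$$\Sigma(\zeta)=\sum_{p<n,\ \zeta_p<k}\operatorname{ch}M(\zeta(p\ n))-\sum_{p>n,\ \zeta_p>k}\operatorname{ch}M(\zeta(n\ p)).$$
For two formal characters, the sign $\equiv$ means that they have the same coefficient at each $\operatorname{ch}M(\eta)$ with $\eta_n\ne k$.

**Proposition 5.2.** *There is a possibly infinite integral combination $D$ of characters of composition factors of $\mathcal W_\lambda$ other than $L(\xi)$, such that*
$$D\equiv\sum_\zeta c(\zeta)\,\Sigma(\zeta). \tag{5.1}$$

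**Proof.** Let $A=\mathbb C[[\epsilon]]$, and let $K$ be its field of fractions. For a $\widehat{gl}_N$-module $E$, denote by $E_A$ and $E_K$ the extensions of scalars in which $\epsilon$ is added to every $J^{ii}_0$. This adds $n\epsilon$ to $\zeta_n-\zeta_i$ for $1\le i\le N$, and leaves the differences among $\zeta_1,\dots,\zeta_N$ unchanged. Proposition 3.2 therefore applies over $K$.

For an isomorphism $R:\mathcal W(E_K)\to\mathcal W'(E_K)$, define its index as the formal character
$$\operatorname{ind}R=\sum_\nu\operatorname{ord}_\epsilon(\det R_\nu)\,e^\nu .$$
Here the determinants on the weight spaces are computed in bases of the lattices $\mathcal W(E_A)$ and $\mathcal W'(E_A)$.

*Simple modules.* For $E=L_{gl}(\zeta)$, both $\mathcal W(E_K)$ and $\mathcal W'(E_K)$ are simple with the same highest weight. Let $D(\zeta)$ be the index of the isomorphism matching the highest weight vectors.

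Use this isomorphism to view the two lattices $\Lambda,\Lambda'$ in one space. Then $D(\zeta)$ is the difference of the characters of $\Lambda'/(\Lambda\cap\Lambda')$ and $\Lambda/(\Lambda\cap\Lambda')$. Filter these two modules by powers of $\epsilon$. The layers are quotients of $\mathcal W(E)^\vee$ or of $\mathcal W(E)$, and they vanish in the highest weight. So $D=D(\xi)$ is a combination of the required kind.

*Verma modules.* For $E=M_{gl}(\zeta)$, the maps $\varphi$ and $\varphi'$ are bijective over $K$, by Proposition 3.2. Put $R=\varphi'\varphi^{-1}$. A factor of type I or II that vanishes at $\epsilon=0$ does so to the first order. The other factors of $\det\varphi$ and $\det\varphi'$ do not depend on $\epsilon$, and so are non-zero constants. Lemma 5.1 gives
$$\operatorname{ind}R=\Sigma(\zeta).$$

*Additivity.* Fix a bound on the height of weights below $\zeta$. Choose a finite filtration $E_i$ of $E=M_{gl}(\zeta)$ whose quotients are simple or have no weights within this bound. By the dual of Proposition 3.2(b), $R$ carries $\mathcal W(E_{i,K})$ onto $\mathcal W'(E_i')$ for some submodules $E'_i\subset E_K$. The index of $R$ is the sum of the indices of the induced maps $R_i$ on the quotients, taken with the induced lattices.

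Suppose that $E_i/E_{i+1}=L_{gl}(\zeta')$. Then $E'_i/E'_{i+1}\cong L_{gl}(\zeta')_K$, and $E_A$ induces an invariant lattice in this module. Any such lattice is a scalar multiple of $L_{gl}(\zeta')_A$. Indeed, once the highest weight lines are matched, it contains $L_{gl}(\zeta')_A$ and is contained in the dual lattice, and these two coincide because $L_{gl}(\zeta')$ is simple.

Hence $\operatorname{ind}R_i$ differs from $D(\zeta')$ by a multiple of $\operatorname{ch}\mathcal W(L_{gl}(\zeta'))$. This character is $\equiv0$ by (2.4). As the bound was arbitrary,
$$\Sigma(\zeta)\equiv\sum_{\zeta'}[M_{gl}(\zeta):L_{gl}(\zeta')]\,D(\zeta').$$
Inverting the unitriangular matrix of multiplicities gives (5.1). ∎

**Proposition 5.3.** *Let $\lambda$ be integral and not minuscule, and let $\gamma$ be generic. Then $\mathcal F$ is reducible over $\mathcal L$.*

**Proof.** Let $\Xi=\{\xi_1<\dots<\xi_N\}$. The hypothesis means that $\xi_N-\xi_1\ge n$. The duality of Theorem 1.1(d) applies the reflection $x\mapsto n+1-x$ to $\Xi$ and to $k$, and preserves genericity. So we may assume that
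$$k-\xi_1\le\xi_N-k. \tag{5.2}$$
Then $k<\xi_N$, so $\xi$ is not increasing. By (2.5) it suffices to find another composition factor of $\mathcal W_\lambda$ whose label is not increasing.

In the first two cases we omit one simple root, and consider the weights of $\mathcal W_\lambda$ that differ from the highest one by a combination of the remaining simple roots. These weight spaces form a module over a Levi subalgebra of type $sl_n$. The highest weights of its composition factors are also highest weights of composition factors of $\mathcal W_\lambda$.

*Case 1: $k\notin\Xi$ and $k>\xi_1$.* Omit $\alpha_0$. We obtain $\mathbb C[b_{1,0},\dots,b_{N,0}]\otimes W$, which has the character of a generalized Verma module with the regular label $(\xi_1,\dots,\xi_N,k)$. That module is a term of the resolution of a finite-dimensional $sl_n$-module by generalized Verma modules [Le], and it receives a non-zero map from the next term. The label $\eta$ of the next term is obtained by exchanging $k$ with its predecessor in $\Xi$. So $L(\eta)$ occurs in $\mathcal W_\lambda$, and $\eta_n<\eta_N$.

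In the remaining cases, $k\in\Xi$ or $k<\xi_1$.

*Case 2: $k-n\notin\Xi$.* Omit $\alpha_N$. We obtain $\mathbb C[a_{1,-1},\dots,a_{N,-1}]\otimes W$, which has the character of a generalized Verma module with the regular label $(\xi_0,\xi_1,\dots,\xi_N)$, where $\xi_0=k-n$. Let $\xi_i$ be the least element of $\Xi$ greater than $k-n$. As in Case 1, $L(\eta)$ occurs for $\eta=\xi(0\ i)$, and $\eta_n=\xi_i+n$.

If $k-n<\xi_1$, then $i=1$ and $\xi_i+n\le\xi_N$. Otherwise $k\in\Xi$, so $\xi_i\le k$, and (5.2) gives $k+n\le\xi_N$. In both situations $i<N$ and $\eta_n\le\eta_N$.

*Case 3: $k-n\in\Xi$, and hence $k\in\Xi$.* Suppose that all composition factors other than $L(\xi)$ have increasing labels. Their characters are $S_n$-invariant, so the coefficient $D_\eta$ of $\operatorname{ch}M(\eta)$ in $D$ is skew-symmetric in $\eta_1,\dots,\eta_n$. We will find $\eta$ with a repeated entry and $D_\eta\ne0$.

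Let $P=k+n\mathbb Z_{\ge0}$. For $\eta_n=k-n$, formula (5.1) reads
$$D_\eta=\sum_{1\le i\le N,\ \eta_i\in P}c(\eta_1,\dots,\eta_i-n,\dots,\eta_N,k). \tag{5.3}$$
Let $G=\{1\le i\le N\mid\xi_i\in P\}$. This set is not empty, since $k\in\Xi$. Consider the labels $\zeta$ with $c(\zeta)\ne0$ such that $\zeta_i\in P$ for $i\in G$ and $\zeta_i=\xi_i$ for the other $i\in\{1,\dots,n\}$. The label $\xi$ is one of them. There are finitely many, because the sum of the entries is fixed. Each has the entry $k-n$ in a position outside $G$.

Choose such a $\zeta$, and $g\in G$, with $\zeta_g$ as large as possible. Put
$$\eta=(\zeta_1,\dots,\zeta_g+n,\dots,\zeta_N,\ k-n).$$
The term $i=g$ of (5.3) is $c(\zeta)\ne0$. Now let $i\in G$, $i\ne g$.

If $\eta_i=k$, then the argument of $c$ contains $k-n$ twice among its first $N$ entries. The term vanishes, since $c$ is skew-symmetric in these entries, $L_{gl}(\lambda)$ being locally finite over $gl_N$. If $\eta_i>k$, then the term vanishes by the maximality of $\zeta_g$.

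Thus $D_\eta\ne0$, although $\eta$ contains $k-n$ twice. This contradiction completes the proof. ∎

## 6. The 2-dimensional torus and the proof of the main theorem.

Let $N=1$, $2\alpha\in\mathbb Z$, and let $\gamma$ be generic. Here $\mathcal W_\lambda$ is an ordinary Wakimoto module for $\widehat{sl}_2$. The structure of such modules was studied in [FF] and [BeF]; what we need follows quickly from Lemma 5.1.

Replace a label $\xi$ by the integer $r=\xi_1-\xi_2$, which equals $2\alpha+1$ for (2.3). Write $M(r)$, $L(r)$, $\mathcal W(r)$ and $\mathcal F(r)$ accordingly. A label is increasing exactly when $r<0$. A factor $L(r')$ of $\mathcal W(r)$ has its top at depth $(r'^2-r^2)/8$. The reflections are $r\mapsto r'=-r+4j$. They are admissible of type I when $j\ge0$ and $r'>r$, and admissible of type II when $j<0$ and $r'<r$.

The module $M_{gl}(\xi)$ is now simple, so $\operatorname{ch}\mathcal W(r)=\operatorname{ch}M(r)$. All non-zero Kazhdan–Lusztig polynomials of $\widehat S_2$ equal 1, so $\mathcal W(r)$ is multiplicity free. By Proposition 2.3, the composition factors of $\mathcal F(r)$ over $\mathcal L$ are the modules $R(r')=L(r')^\mu$ with
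$$r'\in|r|+2\mathbb Z_{\ge0}\quad(r\text{ odd}),\qquad r'\in|r|+4\mathbb Z_{\ge0}\quad(r\text{ even}). \tag{6.1}$$
The top of $R(r')$ has the same weights and Casimir eigenvalue as the simple $sl_2$-module $T_{(r'-1)/2}$. Hence $R(r')\cong L_{\mathcal L}(T_{(r'-1)/2})$.

**Lemma 6.1.** *The composition factors of $L_{\mathcal D}(T_\alpha)$ over $\mathcal L$ are $R(|r|+4j)$, $j\ge0$, each occurring once. If $r\le0$, then $L_{\mathcal D}(T_\alpha)$ is a submodule of $\mathcal F(r)$.*

**Proof.** For even $r$ this is Theorem 1.1(b) together with (6.1). Let $r$ be odd. By Proposition 2.3(b) and Proposition A.1 of the Appendix, every non-zero $\mathcal D$-submodule of $\mathcal F(r)$ is $V^\mu$, where $V$ contains a singular vector with label $r$ or $r+2$.

If $r<0$, then $(r+2)^2\le r^2$, so this vector has depth $0$. Thus every non-zero submodule contains the top, and the top generates a copy of $L_{\mathcal D}(T_\alpha)$. By duality, $\mathcal F(r)$ is generated by its top when $r>0$.

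Let $r>0$ and $Z=\mathbf d\,\mathcal F(r)\subset\mathcal F(r-2)$. By exactness and (6.1), the class of $Z$ is
$$\sum_{j\ge0}(-1)^j[\mathcal F(r+2j)]=\sum_{j\ge0}[R(r+4j)].$$
Every non-zero $\mathcal D$-submodule of $Z$ has the factor $R(r)$. For $r=1$ this was just shown. For $r\ge3$ it holds because $R(r-2)$ does not occur in $Z$. Such a submodule contains the top of $Z$, which generates $Z$. Therefore $Z\cong L_{\mathcal D}(T_\alpha)$. The composition factors for $r<0$ follow by duality. ∎

**Proof of Theorem 1.4.** By duality we may assume that $r\le0$. By Lemma 6.1 and Proposition 2.3(b), $L_{\mathcal D}(T_\alpha)=V^\mu$ for a submodule $V\subset\mathcal W(r)$.

For each admissible reflection of type I, $\mathcal W(r)$ has a singular vector with the reflected label. For each one of type II, the reflected label is a weight of $\mathcal W(r)/\widehat{\mathfrak n}_-\mathcal W(r)$. Indeed, Lemma 5.1 gives these statements at the points of the corresponding hyperplane used in its proof. Those points are Zariski dense in the hyperplane, and both conditions are closed.

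In particular, for each $r'=|r|+4j$, $j\ge0$, there is a singular vector $x\in\mathcal W(r)$ with label $r'$. For $r'=r=0$ we take the highest weight vector. Since $V$ contains the only copy of $L(r')$, we have $x\in V$.

Put $r''=r'+2$ for odd $r$, and $r''=-r'-4$ for even $r$. We claim that $L(r'')$ does not occur in $U(\mathcal L)x$.

For odd $r$ it does not even occur in $V$, by Lemma 6.1. For even $r$, the label $r''$ comes from $r$ by an admissible reflection of type II. So there is a non-zero map $\mathcal W(r)\to M(r'')^\vee$. It kills $x$ for reasons of depth, and its image contains $L(r'')$. The claim follows from multiplicity one.

Hence $U(\mathcal L)x$ is a quotient of $M(r')/M(r'')$. By (6.1), the only composition factor of the latter with a non-increasing label is $L(r')$. So $(U(\mathcal L)x)^\mu\cong R(r')$.

Thus every composition factor of $L_{\mathcal D}(T_\alpha)$ occurs as a submodule, and the module is their direct sum. It remains to note that $(|r|+4j-1)/2=\alpha_++2j$. ∎

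We can now put the pieces together.

**Proof of Theorem 1.2.** Put $h=-\beta-\Delta(\lambda)$. If $h\ne0$, then by Theorem 1.1 the restriction of $L_{\mathcal D}(X)$ to $\mathcal L$ is a direct sum of infinitely many copies of $\mathcal F$. So (a) is necessary.

Suppose that (b) fails. By the permutation symmetry we may assume that $\gamma_1-\lambda_1\in\mathbb Z$. In (2.2), the monomials with non-negative exponent of $t_1$ then span a $\mathfrak g$-submodule $T'\subset T$. The real parts of the eigenvalues of $d_1$ are bounded below on $T'$ and bounded above on $T/T'$. On $X$ they are unbounded in both directions, so $X$ is reducible over $\mathfrak g$. A proper non-zero $\mathfrak g$-submodule of $X$ generates a proper $\mathcal L$-submodule of $L_{\mathcal D}(X)$. So (b) is necessary.

Assume now that (a) and (b) hold. Then $L_{\mathcal D}(X)$ is a subquotient of $\mathcal F$. It equals $\mathcal F$ unless $\lambda\in\mathbb Z^N$ is minuscule.

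If $\lambda$ is not integral, then $\mathcal F$ is simple over $\mathcal L$, by Proposition 3.2 and (2.5).

Let $\lambda$ be integral and minuscule, with $N\ge2$. If $\lambda\notin\mathbb Z^N$, then $\mathcal F$ is simple over $\mathcal L$ by Proposition 4.2. If $\lambda\in\mathbb Z^N$, then $\mathcal F$ has length at most 2 over $\mathcal L$, and length at least 2 over $\mathcal D$ by Theorem 1.1(c). Hence each of its $\mathcal D$-composition factors is simple over $\mathcal L$. This proves that the conditions are sufficient.

Finally, suppose that (c) fails. If $N\ge2$, then $\lambda$ is integral and not minuscule, and $L_{\mathcal D}(X)=\mathcal F$ is reducible by Proposition 5.3. If $N=1$, then $2\alpha\in\mathbb Z$, and $L_{\mathcal D}(X)$ is reducible by Theorem 1.4. ∎

## Appendix. Singular vectors for polynomial vector fields.

Here $N=1$, and we keep the notation of Section 6. A related analysis of singular vectors, on the torus, underlies Theorem 1.1(b).

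We drop the index $i$ and write $J(z)=\sum J_jz^{-j-1}$. Then $E=L_{gl}(\lambda)=\mathbb C[J_{-1},J_{-2},\dots]$, with $J_0=\lambda$ and $r=1-2\lambda$.

**Proposition A.1.** *Every non-zero graded $\mathcal P$-submodule $V\subset\mathcal W(r)$ contains a singular vector for $\mathcal L$ with label $r$ or $r+2$.*

**Proof.** Take a non-zero weight vector $w\in V$ of minimal depth and, subject to this, of maximal $d_1$-weight. It is killed by $t_0^jt_1^p\partial_1$ when $j>0$, and also when $j=0$ and $p\ge2$. In particular, it is singular for $\mathcal L$ and involves no variables $a_{-j}$. Let $m$ be its degree in the $b_{-j}$, so that its label is $r+2m$. Suppose that $m\ge2$.

Put
$$A(z)=\sum_{j\ge0}a_jz^{-j},\qquad B(z)=\sum_{j\ge0}b_{-j}z^{j-1},\qquad J_+(z)=\sum_{j\ge1}J_{-j}z^{j-1},$$
where $a_j=-\partial/\partial b_{-j}$. Apply the field (2.1) of $t_1^p\partial_1$ to $w$, move $b_0$ to the left using $[b_0,a(z)]=1$, and set all $a_{-j}$, $j>0$, to zero. We find that
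$$B(z)A(z)^pw+p\big(J(z)-z^{-1}\big)A(z)^{p-1}w \tag{A.1}$$
has no pole at $z=0$ when $p\ge2$.

Grade by the polynomial degree in the $J_{-j}$. Let $w_0\ne0$ be the leading component of $w$, of degree $s$, and let $w_1$ be the component of degree $s-1$. Note that multiplication by $J_+(z)$ preserves the order of a pole.

For $p=2$, the part of (A.1) of degree $s+1$ is $2J_+(z)A(z)w_0$. Hence $a_jw_0=0$ for $j\ge1$. That is, $w_0=b_0^m\otimes e$ with $0\neq e\in E$.

The part of (A.1) of degree $s$ is now
$$B(z)a_0^pw_0+p(\lambda-1)z^{-1}a_0^{p-1}w_0+pJ_+(z)A(z)^{p-1}w_1 .$$
The first two terms have at most simple poles, with residues in $\mathbb C[b_0]\otimes E$. Taking $p=2$, we get $a_jw_1=0$ for $j\ge2$, and $a_1w_1=-b_0^{m-1}\otimes e'$ for some $e'\in E$. For $2\le p\le m+1$, the vanishing of the residue then says that
$$m(p\lambda-m-1)\,e+p(p-1)\,J_{-1}e'=0. \tag{A.2}$$

If $m\ge3$, this quadratic polynomial in $p$ has three roots, so it vanishes identically. But its constant term $-m(m+1)e$ is not zero.

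If $m=2$, then (A.2) with $p=2,3$ gives $\lambda=2$, that is, $r=-3$. Then $w$ has label $1$ and depth $(1-9)/8<0$, which is impossible. Hence $m\le1$. ∎

## References:

[BB] Berman, S., Billig, Y., Irreducible representations for toroidal Lie algebras. J. Algebra **221** (1999), 188–231.

[BeF] Bernard, D., Felder, G., Fock representations and BRST cohomology in $SL(2)$ current algebra. Comm. Math. Phys. **127** (1990), 145–168.

[BKK] Bezrukavnikov, R., Kac, V., Krylov, V., Subregular nilpotent orbits and explicit character formulas for modules over affine Lie algebras. arXiv:2209.08865.

[B] Billig, Y., A category of modules for the full toroidal Lie algebra. Int. Math. Res. Not. 2006, Art. ID 68395.

[BF1] Billig, Y., Futorny, V., Representations of Lie algebra of vector fields on a torus and chiral de Rham complex. Trans. Amer. Math. Soc. **366** (2014), 4697–4731; arXiv:1108.6092.

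[BF2] Billig, Y., Futorny, V., Classification of irreducible representations of Lie algebra of vector fields on a torus. J. Reine Angew. Math. **720** (2016), 199–216; arXiv:1304.5458.

[BMZ] Billig, Y., Molev, A., Zhang, R., Differential equations in vertex algebras and simple modules for the Lie algebra of vector fields on a torus. Adv. Math. **218** (2008), 1972–2004.

[E] Eswara Rao, S., Irreducible representations of the Lie-algebra of the diffeomorphisms of a $d$-dimensional torus. J. Algebra **182** (1996), 401–421.

[FF] Feigin, B., Frenkel, E., Affine Kac–Moody algebras and semi-infinite flag manifolds. Comm. Math. Phys. **128** (1990), 161–189.

[F1] Frenkel, E., Determinant formulas for the free field representations of the Virasoro and Kac–Moody algebras. Phys. Lett. B **286** (1992), 71–77.

[F2] Frenkel, E., Lectures on Wakimoto modules, opers and the center at the critical level. arXiv:math/0210029.

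[J] Jantzen, J.C., Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren. Math. Ann. **226** (1977), 53–65.

[KK] Kac, V., Kazhdan, D., Structure of representations with highest weight of infinite-dimensional Lie algebras. Adv. Math. **34** (1979), 97–108.

[KT] Kashiwara, M., Tanisaki, T., Characters of irreducible modules with non-critical highest weights over affine Lie algebras. In "Representations and quantizations" (Shanghai, 1998), 275–296, China High. Educ. Press, 2000.

[KL1] Kazhdan, D., Lusztig, G., Representations of Coxeter groups and Hecke algebras. Invent. Math. **53** (1979), 165–184.

[KL2] Kazhdan, D., Lusztig, G., Schubert varieties and Poincaré duality. Proc. Sympos. Pure Math. **36** (1980), 185–203.

[Le] Lepowsky, J., A generalization of the Bernstein–Gelfand–Gelfand resolution. J. Algebra **49** (1977), 496–511.

[Lu] Lusztig, G., Some examples of square integrable representations of semisimple $p$-adic groups. Trans. Amer. Math. Soc. **277** (1983), 623–653.

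[MS] Malikov, F., Schechtman, V., Chiral de Rham complex. II. arXiv:math/9901065.

[MSV] Malikov, F., Schechtman, V., Vaintrob, A., Chiral de Rham complex. Comm. Math. Phys. **204** (1999), 439–473.

[M] Mathieu, O., Classification of irreducible weight modules. Ann. Inst. Fourier **50** (2000), 537–592.
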